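\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\gp}[3]{(#1|#2)_{#3}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Entropy and drift: uniform gaps and critical decay]{Entropy and drift in hyperbolic groups:\\ uniform gaps and the critical decay}
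\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a hyperbolic group which is not virtually free, with a word distance of growth rate $v$. Gou\"ezel, Math\'eus and Maucourant proved that the entropy and the drift of the symmetric measures on a given finite set satisfy $h\leq c\ell v$ with $c<1$. We show that $c$ can be chosen to depend only on the cardinality of the set. We also extend the inequality to infinite supports, with the optimal exponent: it is strict for all symmetric measures of positive drift with $\mu(g)=O(\abs{g}^{-s}e^{-v\abs{g}})$ if and only if $s>2$. For the converse, we construct a symmetric admissible measure with $h=\ell v$ and $s=2$, for every word distance on every nonelementary hyperbolic group.
\end{abstract}

\maketitle

\section{Main results}

Let $\Gamma$ be a nonelementary hyperbolic group with a word distance $d$, and write $\abs{g}=d(e,g)$. A probability measure $\mu$ with finite first moment $L(\mu)=\sum\mu(g)\abs{g}$ drives a random walk $X_n=g_1\dotsm g_n$. After $n$ steps, the walk is at distance about $\ell n$ from the identity and is spread over about $e^{hn}$ points, where
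\[
\ell=\ell(\mu)=\lim \frac{L(\mu^{*n})}{n},\qquad h=h(\mu)=\lim \frac{H(\mu^{*n})}{n}
\]
are the drift and the asymptotic entropy, and $H$ is the Shannon entropy. If $v$ is the exponential growth rate of balls, comparing cardinalities gives the fundamental inequality $h\leq \ell v$ of Guivarc'h~\cite{Gui}. We say that $\mu$ is \emph{extremal} if it has a finite first moment and $h=\ell v>0$. The walk then fills large balls at the exponential scale. The problem of deciding when this happens goes back to Vershik~\cite{Ver}.

Write $\Gamma_\mu$ and $\Gamma_\mu^+$ for the group and the semigroup generated by the support of $\mu$. The measure is admissible if $\Gamma_\mu^+=\Gamma$. Our starting point is the following result of Gou\"ezel, Math\'eus and Maucourant~\cite[Theorems 1.3, 1.5 and 1.6]{GMM}. Its first item is their main theorem.

\begin{thm}\label{thm:GMM}
Assume that $\Gamma$ is not virtually free.
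\begin{enumerate}
\item For each finite set $\Sigma\subset\Gamma$, there is $c(\Sigma)<1$ such that $h\leq c(\Sigma)\ell v$ for all symmetric probability measures on $\Sigma$.
\item If $\mu$ has exponential moments of all orders and $\Gamma_\mu^+$ is a subgroup of finite index, then $\mu$ is not extremal.
\item If $\Gamma_\mu$ has infinite index, then $\mu$ is not extremal.
\end{enumerate}
\end{thm}

The moment assumption in (2) comes from the comparison of the Green distance with the word distance~\cite{BHM,Tan}. This comparison rests on the Ancona inequalities~\cite{Anc}, which hold under this assumption and can fail without it~\cite{Gou15}. The same assumption is made by Dussaule and Gekhtman~\cite{DG} in their work on relatively hyperbolic groups. For the Riemannian distance on a Fuchsian group, the analogous problem was recently solved by B\'enard~\cite{Ben} and by Kosenko and Tiozzo~\cite{KT} for finitely supported measures.

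We address two questions raised by Theorem~\ref{thm:GMM}. Can $c(\Sigma)$ approach $1$ when the points of $\Sigma$ move to infinity and their number stays fixed? How heavy must the tail of an extremal measure be? The relevant condition involves a function $f:\N\to[0,\infty)$ such that
\begin{equation}\label{eq:f}
\sum_{g\in\Gamma}\abs{g}f(\abs{g})<\infty .
\end{equation}
We call $\mu$ \emph{radially dominated} if $\mu(g)\leq f(\abs{g})$ for all $g$, for some such $f$. Here is our main theorem.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a hyperbolic group which is not virtually free, with a word distance. Let $N\in\N$ and let $f$ satisfy~\eqref{eq:f}. There exists $c<1$ such that
\[
h(\mu)\leq c\,\ell(\mu)v
\]
for every symmetric probability measure $\mu$ with finite first moment such that
\begin{equation}\label{eq:class}
\mu(g)\leq \ell(\mu)f(\abs{g})\quad\text{for all but at most $N$ elements $g\in\Gamma$.}
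\end{equation}
\end{thm}

For $f=0$, this says that \emph{one constant $c<1$ serves for all symmetric measures with at most $N$ atoms}, whatever their positions and weights. Rescaling $f$, we also see that \emph{no symmetric radially dominated measure is extremal}. This covers all radial measures with a finite first moment, which need not have any higher moment. The factor $\ell(\mu)$ makes~\eqref{eq:class} insensitive to laziness: replacing $\mu$ by $(1-\epsilon)\delta_e+\epsilon\mu$ shrinks the tail without changing $h/\ell$.

Condition~\eqref{eq:f} holds for $f(n)=(1+n)^{-s}e^{-vn}$ exactly when $s>2$. At $s=2$, the conclusion fails in every group and for every generating set.

\begin{thm}\label{thm:example}
Let $\Gamma$ be a nonelementary hyperbolic group with a word distance. There is a symmetric, admissible, extremal probability measure with $\mu(g)=O(\abs{g}^{-2}e^{-v\abs{g}})$.
\end{thm}

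\begin{cor}\label{cor:threshold}
Let $\Gamma$ be a hyperbolic group which is not virtually free, with a word distance, and let $s$ be a real number. A symmetric extremal measure with $\mu(g)=O(\abs{g}^{-s}e^{-v\abs{g}})$ exists if and only if $s\leq2$.
\end{cor}

The closest constructions that we know of are the following. Connell and Muchnik~\cite{CM} realize conformal measures as stationary measures under a continuity assumption which word distances do not satisfy; see the discussion that closes~\cite[Section~2]{GMM}. In free products, \cite[Section~6]{GMM} gives extremal measures which are neither symmetric nor admissible. Approximate solutions are given by \cite[Theorem~1.4]{GMM} and by the density of Green distances~\cite{CMR}.

\medskip

Theorem~\ref{thm:main} is deduced from two auxiliary statements. The first one strengthens Theorem~\ref{thm:GMM}(2) and does not require symmetry.

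\begin{thm}\label{thm:rigid}
Let $\mu$ be a radially dominated probability measure such that $\Gamma_\mu^+$ is a finite index subgroup of $\Gamma$. If $\mu$ is extremal, then $\Gamma$ is virtually free.
\end{thm}

The second one turns approximate equality into exact equality.

\begin{thm}\label{thm:limit}
Fix $N$, and $f$ satisfying~\eqref{eq:f}. Let $\mu_i$ be symmetric probability measures with finite first moment and positive drift, satisfying~\eqref{eq:class}. If $h(\mu_i)/\ell(\mu_i)\to v$, then $\Gamma$ carries a symmetric, radially dominated, extremal measure.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from the auxiliary theorems]
Measures with zero drift have zero entropy. So, if no constant $c<1$ works, Theorem~\ref{thm:limit} provides a symmetric radially dominated extremal measure $\lambda$. By Theorem~\ref{thm:GMM}(3), the group $\Gamma_\lambda=\Gamma_\lambda^+$ has finite index. By Theorem~\ref{thm:rigid}, $\Gamma$ is virtually free, a contradiction.
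\end{proof}

Let us describe the proofs. They all go through the Green function $G$ of the walk.
\begin{itemize}
\item Proposition~\ref{prop:green} bounds $G$ in terms of the defect $v-h/\ell$, assuming only a first moment. It shows in particular that $\mu$ is extremal if and only if $G(g)\leq Ce^{-v\abs{g}}$.
\item In Theorem~\ref{thm:rigid}, Ancona inequalities are not available beforehand. We derive them from extremality and~\eqref{eq:f}. The conclusion then follows from a cross-ratio argument. This last argument is classical~\cite{Dal}; it is mentioned in~\cite{GMM} and used for Green distances in~\cite{DG}.
\item In Theorem~\ref{thm:limit}, the measures may degenerate and their atoms may escape. After a change of base point, we take a limit of the hitting probabilities and recover a measure from it. A choice of base point is also important in the work of Fujiwara and Tanaka~\cite{FT}, who bound the drift from below for uniform measures on sets of given cardinality.
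\item In Theorem~\ref{thm:example}, we prescribe the Green function and solve for the measure. The difficulty is to make the solution positive. A second step spreads out the long jumps to reach the exponent $2$.
\end{itemize}

Two points remain open. The constant in Theorem~\ref{thm:main} is not explicit. Also, we do not decide the case of majorants such as $e^{-vn}/(n^2\log n)$, which lie between Theorems~\ref{thm:main} and~\ref{thm:example}. For arbitrary majorants, divergence in~\eqref{eq:f} does not imply the existence of a symmetric extremal measure, see Remark~\ref{rmk:lacunary}.

Section~\ref{sec:general} contains the general estimates. Theorems~\ref{thm:rigid}, \ref{thm:limit} and~\ref{thm:example} are proved in Sections~\ref{sec:rigid}, \ref{sec:limit} and~\ref{sec:example} respectively.

\section{General properties of the Green function}\label{sec:general}

\subsection{Hyperbolic groups}

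From now on, $\Gamma$ is a nonelementary hyperbolic group with a word distance. We write $B_n$ and $\Sbb^n$ for the ball and the sphere of radius $n$ around $e$. We write $[x,y]$ for the vertices of a geodesic, ordered from $x$ to $y$. The Gromov product $\gp{x}{y}{z}$ is extended to $\partial\Gamma$ as usual. The letter $C$ denotes constants that may change from line to line, and $\asymp$ means equality up to such a factor.

We use tree approximation freely. For instance, let $\bar p,\bar q$ be projections (closest points) of $p,q$ on a geodesic. Then $\gp{p}{x}{\bar p}\leq C$ for all $x$ on this geodesic. If moreover $d(\bar p,\bar q)\geq C$, then $d(p,q)\geq d(p,\bar p)+d(\bar p,\bar q)+d(\bar q,q)-C$.

We need the following classical facts, see~\cite{GH,BH} for background.
\begin{itemize}
\item $\abs{\Sbb^n}\asymp\abs{B_n}\asymp e^{vn}$, by~\cite{Coo}.
\item The translation lengths $l(g)=\lim\abs{g^n}/n$ lie in $Q^{-1}\Z$ for some integer $Q$, by~\cite[III.$\Gamma$.3.17]{BH}.
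\item The pairs of fixed points $(g^-,g^+)$ of the infinite order elements of any finite index subgroup are dense in $(\partial\Gamma)^2$.
\item The stabilizer of $\zeta\in\partial\Gamma$ is finite, or maps onto $\Z$ with finite kernel. Hence its elements satisfy $l(g)\geq\abs{g}-C_\zeta$.
\item If $\partial\Gamma$ is totally disconnected, $\Gamma$ is virtually free, by~\cite[Theorem~8.1]{KB}.
\end{itemize}
We also use the fact that a typical element contains any given word.

\begin{lem}\label{lem:generic}
Let $\Lambda$ be a finite index subgroup of $\Gamma$. There is $D$ with the following property. For each $w\in\Gamma$, all but $o(e^{vn})$ elements $g\in\Sbb^n$ admit a point $x\in\Lambda$ with
\[
\abs{x}+\abs{w}+d(xw,g)\leq\abs{g}+D.
\]
\end{lem}

\begin{proof}
For $\Lambda=\Gamma$, this is a theorem of Arzhantseva and Lysenok~\cite[Theorem~3]{AL}. Let now $\Lambda$ have index $I$. For any $\xi,\eta\in\partial\Gamma$, some $b\in\Lambda$ satisfies $b\eta\neq\xi$. By compactness, for all $g,g'\in\Gamma$ there is $b\in\Lambda\cap B_C$ with $\abs{gbg'}\geq\abs{g}+\abs{g'}-C$.

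We can therefore choose $c_1,\dots,c_I\in B_C$ successively so that the elements $y_j=c_1wc_2\dotsm wc_j$ represent all left cosets of $\Lambda$, and so that $\tilde w=y_Iw$ has length at least $I\abs{w}-C$. The constants do not depend on $w$. The case $\Lambda=\Gamma$, applied to $\tilde w$, gives a point $\tilde x$. One of the points $x=\tilde xy_j$ lies in $\Lambda$, and it satisfies the required inequality.
\end{proof}

\subsection{Random walks}

A measure $\mu$ is nonelementary if $\Gamma_\mu$ is. Let $\mu$ be a probability measure with finite first moment. If it is elementary, then $h=0$. If not, then $\ell>0$ and $X_n$ converges almost surely to a point $\xi^+\in\partial\Gamma$ whose law $\nu$ has no atom. Moreover $d(X_n,\gamma(\lfloor\ell n\rfloor))=o(n)$, where $\gamma$ is a ray from $e$ to $\xi^+$; see~\cite{Kai}. We write $\check\mu(g)=\mu(g^{-1})$, and $\check\nu$ for the corresponding exit measure. Since $-n^{-1}\log\mu^{*n}(X_n)\to h$ almost surely, any sets $Z_n$ with $\Pbb(X_n\in Z_n)\to1$ satisfy $h\leq\liminf n^{-1}\log\abs{Z_n}$.

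For a nonnegative function $\mu$, put $G=G_\mu=\sum_{n\geq0}\mu^{*n}$ and $G(x,y)=G(x^{-1}y)$. For a transient walk, $F(g)=G(g)/G(e)$ is the probability of visiting $g$. It satisfies $F(gg')\geq F(g)F(g')$. The probability of never returning to $e$ is $1/G(e)$.

\begin{lem}\label{lem:criterion}
A probability measure with finite first moment and $G(g)\leq Ce^{-v\abs{g}}$ is extremal.
\end{lem}

\begin{proof}
From $\mu^{*n}\leq G$ we get $H(\mu^{*n})\geq vL(\mu^{*n})-\log C$, so $h\geq\ell v$. The function $G$ is not summable, whereas $e^{-v\abs{g}}$ is summable on any elementary subgroup. So $\mu$ is nonelementary and $\ell>0$.
\end{proof}

Say that a nonelementary measure is \emph{$D$-balanced} if, for every $x\in\Gamma\cup\partial\Gamma$, the set $\{\xi:\gp{\xi}{x}{e}\leq D\}$ has measure at least $1/4$ for both $\nu$ and $\check\nu$. As these measures have no atom, this holds for some $D$ depending on $\mu$. In the symmetric case, a conjugation makes $D$ uniform.

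\begin{lem}\label{lem:center}
There is $D$, depending only on $(\Gamma,d)$, such that every symmetric nonelementary $\mu$ with finite first moment has a $D$-balanced conjugate $g\mapsto\mu(ugu^{-1})$.
\end{lem}

\begin{proof}
Let $\Phi(u)=\int(\abs{u}-2\gp{u}{\xi}{e})\,d\nu(\xi)$. Since $\nu$ has no atom, $\Phi(u)\geq\abs{u}/2-C_\nu$. So $\Phi$ has a minimum, at some point $u$. If $d(u,y)=k$, then
\[
0\leq\Phi(y)-\Phi(u)\leq k-2\int\gp{y}{\xi}{u}\,d\nu(\xi)+C,
\]
with $C$ independent of $\nu$. Suppose that $\gp{\xi}{x}{u}>k+C$ on a set of measure at least $3/4$. Taking $y$ on $[u,x]$, we get $0\leq k-\frac32(k-C)+C$. This is false for a large fixed $k$. It remains to note that the conjugate measure has exit measure $u^{-1}\nu$.
\end{proof}

\subsection{Bounding the Green function by the entropy defect}

If $F(w)$ is much larger than $e^{-v\abs{w}}$, the geodesic followed by the walk contains the word $w$ abnormally often, and this costs entropy. The next proposition quantifies this idea.

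\begin{prop}\label{prop:green}
For each $D$ there are $C$ and $r_0$ with the following property. Let $\mu$ be a $D$-balanced nonelementary probability measure with finite first moment, and put $A=\ell\, G(e)$. For all integers $r\geq r_0$,
\begin{gather}
\sup_{\abs{w}\geq r}F(w)\leq CA\bigl(e^{-vr}+r(v-h/\ell)\bigr),\label{eq:upper}\\
\sum_{g\in B_r}F(g)\geq \frac{r}{CA}.\label{eq:lower}
\end{gather}
\end{prop}

\begin{proof}
As in~\cite{Kai}, we use the bilateral walk $(X_k)_{k\in\Z}$ with $X_0=e$. Its limits $\xi^-,\xi^+$ are independent, with laws $\check\nu,\nu$. Let $\gamma$ be a ray from $e$ to $\xi^+$. Call a time $k$ \emph{fresh} if $X_j\neq X_k$ for all $j<k$. Decomposing the backward walk at its last visit to $e$ gives
\begin{equation}\label{eq:fresh}
\Pbb(0\text{ is fresh and }\xi^-\in U)=\check\nu(U)/G(e).
\end{equation}

Let $\abs{w}\geq r$ with $F(w)>0$. Consider the event that $0$ is fresh, $\gp{\xi^-}{w}{e}\leq D$, the forward walk visits $w$, and $\gp{e}{\xi^+}{w}\leq D$. By~\eqref{eq:fresh} and the strong Markov property, its probability is at least $F(w)/(16G(e))$. If $r_0$ is large, then on this event the geodesics from $\xi^-$ to $\xi^+$ pass within $C$ of $e$, and then within $C$ of $w$.

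By the ergodic theorem, the times $k\geq0$ at which the shifted event occurs have density at least $F(w)/(16G(e))$. Let $w_r$ be the point of $[e,w]$ at distance $r$ from $e$. For all large such $k$, the points $X_k$ and $X_kw_r$ are within $C$ of $\gamma(t)$ and $\gamma(t+r)$, where $t=\abs{X_k}\sim\ell k$. These points $X_k$ are distinct, so each $t$ comes from boundedly many $k$. Hence the integers $t$ with
\begin{equation}\label{eq:occurrence}
\gamma(t)^{-1}\gamma(t+r)\in W:=B_Cw_rB_C
\end{equation}
almost surely have lower density larger than $q:=F(w)/(C_1A)$, for a suitable constant $C_1$.

Let $Z_m$ be the set of endpoints of geodesics of length $m$ from $e$ along which~\eqref{eq:occurrence} occurs at least $qm$ times. Among these occurrences, at least $j=\lceil qm/r\rceil$ are congruent modulo $r$, and so do not overlap. Once their positions are chosen, the endpoint is a product of $j$ elements of $W$ and of $j+1$ elements whose lengths are prescribed and add up to $m-jr$. Since $\binom{\lfloor m/r\rfloor}{j}\leq(3/q)^j$, we obtain
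\[
\abs{Z_m}\leq r(3/q)^j\abs{W}^jC^{j+1}e^{v(m-jr)}\leq Cre^{vm}\bigl(C_2e^{-vr}/q\bigr)^j .
\]
Suppose that $q\geq3C_2e^{-vr}$. Then $\abs{Z_m}\leq Cre^{(v-q/r)m}$. Almost surely, $X_n$ is at distance $o(n)$ from $Z_{\lfloor\ell n\rfloor}$, so $h\leq\ell(v-q/r)$. In all cases $q\leq3C_2e^{-vr}+r(v-h/\ell)$, which is~\eqref{eq:upper}.

For~\eqref{eq:lower}, use the event that $0$ is fresh and $\gp{\xi^-}{\xi^+}{e}\leq D$. It has probability at least $1/(4G(e))$. So, almost surely for large $n$, there are at least $n/(5G(e))$ fresh times $k\in[0,n]$ with $X_k$ within $C$ of $\gamma([0,2\ell n])$. Cut this segment into at most $5\ell n/r$ pieces of length at most $r/2$. By the Cauchy--Schwarz inequality, the number of pairs of fresh times $0\leq k\leq k'\leq n$ with $d(X_k,X_{k'})\leq r$ is at least
\[
\frac12\Bigl(\frac{n}{5G(e)}\Bigr)^2\frac{r}{5\ell n}=\frac{n}{G(e)}\cdot\frac{r}{250A}.
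\]
By the Markov property at time $k$, the expected number of such pairs is at most $(n+1)G(e)^{-1}\sum_{B_r}F$. Fatou's lemma concludes the proof.
\end{proof}

In particular, \emph{every extremal measure satisfies $G(g)\leq Ce^{-v\abs{g}}$}. This is the converse of Lemma~\ref{lem:criterion}.

Finally, \eqref{eq:f} means that $\sum ne^{vn}f(n)<\infty$. This is preserved if $f(n)$ is replaced by $\sum_{k\geq n}f(k)$, or by a translate. In the next two sections we therefore assume that $f$ is nonincreasing, and we put $f(n)=f(0)$ for $n<0$.

\section{Rigidity for radially dominated measures}\label{sec:rigid}

This section is devoted to Theorem~\ref{thm:rigid}. Let $\mu(g)\leq f(\abs{g})$ be extremal, and assume that $\Lambda=\Gamma_\mu^+$ is a finite index subgroup. Constants may now depend on $\mu$. We know that $G\leq Ce^{-vd}$. We will obtain the matching lower bound, then show that the cross-ratios of $G$ extend continuously to the boundary.

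We use the Harnack principle throughout: moving a variable of $G$, or of a nonnegative harmonic function on $\Lambda$, by a distance at most $r$ inside $\Lambda$ changes the value by a factor at most $C_r$. The following lemma is the only place where radial domination is needed.

\begin{lem}\label{lem:avoid}
There is a function $\epsilon(r)\to0$ such that, for $y\in[x,z]$, the paths from $x$ to $z$ that avoid $B(y,r)$ contribute at most $\epsilon(r)e^{-vd(x,z)}$ to $G(x,z)$.
\end{lem}

\begin{proof}
Such a path has a step $(p,q)$ such that the projection $\bar p$ on $[x,z]$ is strictly before $y$, while $\bar q$ is not. Put $s=d(p,\bar p)$, $t=d(q,\bar q)$ and $k=d(\bar p,\bar q)$. Then $s+k>r$. The contribution to be estimated is at most
\[
\sum_{(p,q)}G(x,p)\mu(p^{-1}q)G(q,z)\leq Ce^{-vd(x,z)}\sum_{(p,q)}e^{v(k-s-t)}\mu(p^{-1}q).
\]
If $k$ exceeds a constant $k_0$, then $d(p,q)\geq k+s+t-C$. There are at most $Cke^{v(s+t)}$ pairs with given $k,s,t$. So these terms add up to at most
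\[
C\sum_{n>r}f(n-C)\sum_{k+s+t=n}ke^{vk}\leq C\sum_{n>r}ne^{vn}f(n-C),
\]
which tends to $0$ as $r\to\infty$.

If $k\leq k_0$, write $q=pg$. There are at most $Ce^{vs}$ points $p$ with given $s$, and $t\geq(s-\abs{g})^+$. These terms add up to at most
\[
C\sum_g\mu(g)\sum_{s\geq (r-k_0)^+}e^{-v(s-\abs{g})^+}.
\]
The inner sum is bounded by $\abs{g}+C$. So this also tends to $0$, by dominated convergence.
\end{proof}

\begin{lem}\label{lem:twosided}
We have $G(w)\asymp e^{-v\abs{w}}$ for $w\in\Lambda$.
\end{lem}

\begin{proof}
Let $\tilde G=e^{vd}G$, a bounded function. Take $D$ from Lemma~\ref{lem:generic}. For $x,y,z\in\Lambda$ with $\gp{x}{z}{y}\leq D$ and any $\epsilon>0$, Lemma~\ref{lem:avoid} and the Harnack principle give
\[
\tilde G(x,z)\leq C_\epsilon\,\tilde G(x,y)\tilde G(y,z)+\epsilon .
\]
So a positive lower bound on $\tilde G(x,z)$ yields positive lower bounds on both $\tilde G(x,y)$ and $\tilde G(y,z)$.

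By~\eqref{eq:lower}, there is $c>0$ such that, for infinitely many $n$, at least $ce^{vn}$ elements $g\in\Sbb^n$ satisfy $\tilde G(e,g)\geq c$. They belong to $\Lambda$. Given $w\in\Lambda$, one of them admits a point $x$ as in Lemma~\ref{lem:generic}. Apply the previous observation to $(e,x,g)$, then to $(x,xw,g)$. This bounds $\tilde G(x,xw)=\tilde G(e,w)$ from below, independently of $w$.
\end{proof}

For $x,z\in\Lambda$, consider the Martin and Na\"im kernels
\begin{equation}\label{eq:kernels}
K_z(x)=\frac{G(x,z)}{G(e,z)}\asymp e^{v(2\gp{x}{z}{e}-\abs{x})},\qquad
\Theta(x,z)=\frac{G(x,z)}{G(x,e)G(e,z)}\asymp e^{2v\gp{x}{z}{e}}.
\end{equation}
The next proof adapts the minimality argument of Ancona~\cite{Anc}.

\begin{lem}\label{lem:martin}
The kernel $K_z$ has a limit $K_\eta$ when $z\to\eta\in\partial\Gamma$. The kernel $\Theta$ extends continuously to pairs of distinct boundary points.
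\end{lem}

\begin{proof}
For a finite set $B\subset\Lambda$, let $H_B(x,p)$ be the probability that the walk from $x$ first enters $B$ at $p$. Put $H_B\phi(x)=\sum_pH_B(x,p)\phi(p)$. This function is harmonic outside $B$. It is at most $\phi$ if $\phi$ is nonnegative and superharmonic. By the two previous lemmas, there is $\epsilon'(r)\to0$ such that
\begin{equation}\label{eq:sweep}
0\leq G(x,z)-\sum_{p\in B}H_B(x,p)G(p,z)\leq\epsilon'(r)G(x,z)
\end{equation}
whenever $B\supset\Lambda\cap B(y,r)$ for some $y\in[x,z]$.

Let $u$ be a limit point of $K_z$ as $z\to\eta$. It is superharmonic, by Fatou's lemma. Take $y_n\in\Lambda$ tending to $\eta$ at bounded distance from a ray, and $B=\Lambda\cap B(y_n,r+C)$. For fixed $x$ and large $n$, \eqref{eq:sweep} gives $H_Bu(x)\geq(1-\epsilon'(r))u(x)$. Also $x\notin B$, so $\sum\mu(g)u(xg)\geq H_Bu(x)$. Letting $r\to\infty$, we see that $u$ is harmonic.

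Let $\phi$ be harmonic and nonzero, with $0\leq\phi\leq u$. Then $\phi(e)>0$. From $H_B(u-\phi)\leq u-\phi$ we get $\phi(e)-H_B\phi(e)\leq\epsilon'(r)$. Fix $r$ with $\epsilon'(r)\leq\phi(e)/2$. Then $\phi(e)\leq2H_B\phi(e)\leq C_rG(e,y_n)\phi(y_n)$, and so
\[
\phi(x)\geq F(x^{-1}y_n)\phi(y_n)\geq C_r^{-1}\phi(e)K_{y_n}(x).
\]
Letting $n\to\infty$ and using~\eqref{eq:kernels}, we obtain $\inf\phi/u>0$.

Let $u'$ be another limit point and $t=\inf u'/u$. By~\eqref{eq:kernels}, the harmonic function $u'-tu$ lies between $0$ and $Cu$. Its ratio to $u$ has infimum $0$, so it vanishes. As $u(e)=u'(e)=1$, we get $u=u'$.

Let now $(x,z)$ be near $(\xi,\eta)$, with $\xi\neq\eta$. Apply~\eqref{eq:sweep} to a large ball $B$ of $\Lambda$ around $e$. Up to a uniformly small error, $\Theta(x,z)$ is a linear combination of the numbers $K_z(p)$, $p\in B$. The coefficients $H_B(x,p)/G(x,e)$ are bounded independently of $x$. So $\Theta(x,z)-\Theta(x,z')\to0$ as $z,z'\to\eta$, uniformly for $x$ near $\xi$. The same argument for $\check\mu$ handles the first variable. Thus $\Theta$ has a limit at $(\xi,\eta)$.
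\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Put $\check K_\xi(g)=\lim_{x\to\xi}G(x,g)/G(x,e)$. For $g,g'\in\Lambda$, the definitions give
\[
K_\eta(gg')=K_\eta(g)K_{g^{-1}\eta}(g'),\qquad
\Theta(\xi,\eta)=\check K_\xi(g)K_\eta(g)\,\Theta(g^{-1}\xi,g^{-1}\eta).
\]
Let $g$ have infinite order. By~\eqref{eq:kernels}, $K_{g^+}(g)^n=K_{g^+}(g^n)=e^{v\abs{g^n}+O(1)}$, so $K_{g^+}(g)=e^{vl(g)}$. The second identity at $(g^-,g^+)$ then gives $\check K_{g^-}(g)=e^{-vl(g)}$. Therefore
\begin{equation}\label{eq:period}
K_\eta(g)=e^{vl(g)}\frac{\Theta(g^-,\eta)}{\Theta(g^-,g^{-1}\eta)}\qquad(\eta\neq g^-).
\end{equation}

Let $a,b\in\Lambda$ have infinite order and four distinct fixed points. For large $n$, the element $a^nb^n$ has infinite order, and its attracting point $\eta_n$ tends to $a^+$. The point $\eta_n'=a^{-n}\eta_n=(b^na^n)^+$ tends to $b^+$, and $b^{-n}\eta_n'=\eta_n$. Apply~\eqref{eq:period} to both factors of $e^{vl(a^nb^n)}=K_{\eta_n}(a^n)K_{\eta_n'}(b^n)$. We find
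\[
v\bigl(l(a^nb^n)-l(a^n)-l(b^n)\bigr)\longrightarrow
\log\frac{\Theta(a^-,a^+)\Theta(b^-,b^+)}{\Theta(a^-,b^+)\Theta(b^-,a^+)}.
\]
The limit belongs to the discrete set $(v/Q)\Z$. By density and continuity, this remains true when $(a^-,b^-,a^+,b^+)$ is replaced by any four distinct boundary points.

So, for $\xi\neq\xi'$, the continuous function $\eta\mapsto\log(\Theta(\xi,\eta)/\Theta(\xi',\eta))$ takes countably many values. By~\eqref{eq:kernels}, it tends to $+\infty$ at $\xi$ and to $-\infty$ at $\xi'$. Hence no connected subset of $\partial\Gamma$ contains both $\xi$ and $\xi'$. The boundary is totally disconnected, and $\Gamma$ is virtually free.
\end{proof}

\section{Construction of limiting measures}\label{sec:limit}

We turn to Theorem~\ref{thm:limit}. Objects attached to $\mu_i$ carry the index $i$. We may assume that $h_i\geq\ell_iv/2$, so that $\mu_i$ is nonelementary. Let $\Sigma_i$ be the exceptional set in~\eqref{eq:class}. To use Proposition~\ref{prop:green} uniformly, we first bound the quantity $A$ that appears there.

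\begin{lem}\label{lem:A}
The sequence $\ell_iG_i(e)$ is bounded.
\end{lem}

\begin{proof}
Fix $r$ with $\sum_{\abs{g}>r}\abs{g}f(\abs{g})\leq1/8$ and $\sum_{\abs{g}>r}e^{-2v\abs{g}}\leq1/4$. Let $M=\log(4N+4\abs{B_r})$. Give the cost $M$ to the elements of $\Sigma_i\cup B_r$, and the cost $2v\abs{g}$ to any other element $g$. Let $\norm{x}$ be the least total cost of a word with product $x$. Then $\sum_xe^{-\norm{x}}\leq\sum_k2^{-k}=2$. By Jensen's inequality, $H(\mu_i^{*n})\leq\E\norm{X_n}+\log2$.

Erasing the loops of the trajectory shows that
\[
\norm{X_n}\leq M\abs{\{X_0,\dots,X_n\}}+2v\sum_{k\leq n}\abs{g_k}\,1_{g_k\notin\Sigma_i\cup B_r}.
\]
The expected number of visited points is asymptotic to $n/G_i(e)$. With~\eqref{eq:class}, we get $h_i\leq M/G_i(e)+\ell_iv/4$. Hence $\ell_iG_i(e)\leq4M/v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Replace $\mu_i$ by the conjugate given by Lemma~\ref{lem:center}. This does not change $h_i$, $\ell_i$ or $G_i(e)$. Condition~\eqref{eq:class} becomes
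\begin{equation}\label{eq:conjugated}
\mu_i(g)\leq\ell_if(\abs{u_igu_i^{-1}})\qquad\text{for } g\notin u_i^{-1}\Sigma_iu_i .
\end{equation}
We pass to subsequences without further mention. Let $F$ be the pointwise limit of $F_i$. By Proposition~\ref{prop:green} and Lemma~\ref{lem:A},
\begin{equation}\label{eq:limitF}
\limsup_i\sup_{\abs{w}\geq r}F_i(w)\leq Ce^{-vr},\qquad\sum_gF(g)=\infty .
\end{equation}
The function $F$ is symmetric and supermultiplicative. So $K=\{F=1\}$ is a subgroup, and it is finite by~\eqref{eq:limitF}. Its uniform measure $\pi$ satisfies $\pi*F=F$. Moreover, there is $\theta<1$ such that $F_i\leq\theta$ outside $K$ for all large $i$.

Let $\epsilon_i=\mu_i(\Gamma\setminus K)>0$, and let $\beta_i$ be the normalized restriction of $\mu_i$ to $\Gamma\setminus K$. We have
\[
1/G_i(e)=\sum_g\mu_i(g)(1-F_i(g))\geq(1-\theta)\epsilon_i.
\]
The walk spends a mean time $1/\epsilon_i$ in $K$ before leaving it, so $1/\epsilon_i\leq\abs{K}G_i(e)$. Thus $1/(\epsilon_iG_i(e))$ converges to some $a\in(0,\infty)$. By Lemma~\ref{lem:A}, $\ell_i\leq C\epsilon_i$.

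Convolving the equation $F_i=\delta_e/G_i(e)+\mu_i*F_i$ with $\pi$ on the left gives
\[
\pi*F_i=\frac{\pi}{\epsilon_iG_i(e)}+\pi*\beta_i*F_i .
\]
Let $\beta$ be the pointwise limit of $\beta_i$ and let $\lambda=\pi*\beta*\pi$. This is a symmetric measure of mass at most $1$. The uniform decay in~\eqref{eq:limitF} allows us to pass to the limit, and we get
\[
F=a\pi+\lambda*F .
\]
If the mass of $\lambda$ were less than $1$, iterating this equation would show that $F$ is summable, contrary to~\eqref{eq:limitF}. So $\lambda$ is a probability measure. The same iteration gives $G_\lambda\leq\delta_e+F/a$, so $G_\lambda(g)\leq Ce^{-v\abs{g}}$.

It remains to bound the tail. The indicator functions of $u_i^{-1}\Sigma_iu_i$ converge to that of a set with at most $N$ elements. Outside this set, \eqref{eq:conjugated} gives
\[
\beta(g)\leq C\limsup_i f(\abs{u_igu_i^{-1}}).
\]
We claim that this is at most $Cf(\abs{g}-C)$. This is clear if $u_i$ is bounded. Otherwise, $u_i^{-1}$ tends to a point $\zeta\in\partial\Gamma$. If $g\zeta\neq\zeta$, then $\abs{u_igu_i^{-1}}=d(u_i^{-1},gu_i^{-1})\to\infty$, so $\beta(g)=0$. If $g\zeta=\zeta$, then $\abs{u_igu_i^{-1}}\geq l(g)\geq\abs{g}-C_\zeta$. The claim follows.

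So $\lambda$ is radially dominated. In particular it has a finite first moment, and it is extremal by Lemma~\ref{lem:criterion}.
\end{proof}

\section{Examples with critical decay}\label{sec:example}

In this section, we prove Theorem~\ref{thm:example}. Most of the work goes into the following statement.

\begin{prop}\label{prop:base}
There is a symmetric probability measure on $\Gamma$, with full support and finite first moment, whose Green function is at most $Ce^{-v\abs{g}}$.
\end{prop}

Here is the idea. We look for a measure with Green function $\delta_e+\epsilon E$, where $E$ is explicit and $\epsilon$ is small. The obvious candidate $E=e^{-vd}$ has a defect: a random walk forgets its past, while the cross-ratios of a word distance need not decay. We first modify $d$ so that its cross-ratios vanish across a certain word $w$. We then damp the kernel near the long segments that do not contain $w$.

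\subsection{A word that erases the memory of the distance}

There may be several horofunctions above a boundary point, but only finitely many~\cite{CP}. We average over them.

\begin{lem}\label{lem:dprime}
There is a symmetric $\Gamma$-invariant function $d'$ on $\Gamma\times\Gamma$, with $\abs{d'-d}\leq C$, which has the following property. For each $D$ there is $w\in\Gamma$ such that, if a geodesic $[o,o']$ passes within $D$ of both $g$ and $gw$ for some $g$, then
\[
d'(x_1,z_1)+d'(x_2,z_2)=d'(x_1,z_2)+d'(x_2,z_1)
\]
whenever $\gp{x_i}{o'}{o}\leq D$ and $\gp{o}{z_j}{o'}\leq D$ for $i,j\in\{1,2\}$.
\end{lem}

\begin{proof}
For $\xi\in\partial\Gamma$, let $\cH(\xi)$ be the set of pointwise limits of $d(\cdot,z)-\abs{z}$ as $z\to\xi$. Each $\phi\in\cH(\xi)$ is integer valued and $1$-Lipschitz, and $\phi(x)=\abs{x}-2\gp{x}{\xi}{e}+O(1)$. From any point, there is a ray to $\xi$ along which $\phi$ decreases at unit speed.

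Fix $r$ large in terms of $(\Gamma,d)$. Let $\cH_r(\xi)$ be the finite set of restrictions of these functions to $B_r$. By a diagonal argument, $\cH_r(\xi')\subset\cH_r(\xi)$ for $\xi'$ near $\xi$. Let $k$ be the minimum of $\abs{\cH_r(\xi)}$. The set $U$ where it is attained is open, and $\cH_r$ is locally constant there. Call $\xi$ \emph{regular} if $\abs{\cH(\xi)}=k$. This property is $\Gamma$-invariant. A regular point lies in $U$, and the restriction map $\cH(\xi)\to\cH_r(\xi)$ is then bijective.

Regular points exist. Indeed, choose $a$ of infinite order with $a^+\in U$ and $\gp{a^-}{a^+}{e}\leq C$, where $C$ does not depend on $r$. For any $p$ and large $n$, the rays from $p$ to $a^+$ meet $B(a^n,r)$. So
\[
\phi(p)=\min_{q\in B(a^n,r)}\bigl(d(p,q)+\phi(q)\bigr)\qquad\text{for }\phi\in\cH(a^+).
\]
By equivariance, these functions have exactly $k$ restrictions to $B(a^n,r)$, up to additive constants. Hence $a^+$ is regular.

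Choose regular points $\zeta_1,\zeta_2$ joined by a geodesic through $e$. For regular $\xi,\eta$, let $\phi_\xi$ be the average of the elements of $\cH(\xi)$. Let $b(\xi,\eta)$ be the average of $\inf(\phi+\psi)$ over $(\phi,\psi)\in\cH(\xi)\times\cH(\eta)$. Then $b(\xi,\eta)=-2\gp{\xi}{\eta}{e}+O(1)$, with the value $-\infty$ if $\xi=\eta$. Define
\[
d'(x,z)=\max\bigl\{b(\xi,\eta)-\phi_\xi(x)-\phi_\eta(z)\ :\ \xi\in\{x\zeta_1,x\zeta_2\},\ \eta\in\{z\zeta_1,z\zeta_2\}\bigr\}.
\]
The expression to be maximized does not depend on the normalization of the horofunctions. So $d'$ is invariant, and it is clearly symmetric. This expression equals
\[
d(x,z)-2\gp{x}{\eta}{z}-2\gp{\xi}{\eta}{x}+O(1).
\]
We can choose $\eta$, and then $\xi$, so that both products are bounded. So $d'=d+O(1)$. Moreover, a maximizing pair satisfies $\gp{x}{\eta}{z}\leq C$ and, by symmetry, $\gp{z}{\xi}{x}\leq C$.

Let $U_1,U_2$ be small neighborhoods of $\zeta_1,\zeta_2$ on which $\cH_r$ is constant. Take $(\xi,\eta)\in U_1\times U_2$ and $p\in\Gamma$. Either all rays from $p$ to $\xi$ meet $B_r$, or all rays from $p$ to $\eta$ do. Along a ray where one of $\phi,\psi$ decreases at unit speed, their sum does not increase. So $\inf(\phi+\psi)$ is attained in $B_r$. Therefore $b$ is constant on the regular pairs of $U_1\times U_2$.

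If $x,z$ lie in small enough neighborhoods $V_1,V_2$ of $\zeta_1,\zeta_2$ in $\Gamma\cup\partial\Gamma$, every maximizing pair belongs to $U_1\times U_2$. It follows that, on $V_1\times V_2$, the function $d'(x,z)$ is the sum of a function of $x$ and a function of $z$.

Given $D$, take points $p_1,p_2$ on our geodesic, far out towards $\zeta_1,\zeta_2$, and let $w=p_1^{-1}p_2$. In the situation of the lemma, the translation by $p_1g^{-1}$ sends one of the pairs $\{x_1,x_2\}$, $\{z_1,z_2\}$ into $V_1$ and the other into $V_2$. This gives the identity.
\end{proof}

\subsection{The candidate Green function}

We need to count occurrences of $w$ in a way that depends very little on remote endpoints. Let $\hat d=-\log F$ be the Green distance of the simple random walk. It is quasi-isometric to $d$, and additive up to a constant along $d$-geodesics~\cite{Anc,BHM}. It also satisfies the strong Ancona inequality~\cite{INO,Gou14}: there is $\epsilon_0>0$ such that
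\[
\abs{\hat d(x,z)-\hat d(u,z)-\hat d(x,z')+\hat d(u,z')}\leq Ce^{-\epsilon_0n}
\]
if $[x,u]$ and $[z,z']$ are at distance $n\geq C$.

Let $D_0$ be the constant of Lemma~\ref{lem:generic} for $\Lambda=\Gamma$. Let $\chi_0:[0,\infty)\to[0,1]$ be Lipschitz, compactly supported, and equal to $1$ on a long initial interval. Put
\[
\chi_{x,z}(u)=\chi_0\bigl(\hat d(x,u)+\hat d(u,z)-\hat d(x,z)\bigr).
\]
This is invariant, and symmetric in $x,z$. It equals $1$ if $\gp{x}{z}{u}\leq D_0$. It vanishes if $d(u,[x,z])>D_1$, for some $D_1\geq1$. Since $d(x,[z,z'])\geq\gp{z}{z'}{x}$, we have
\begin{equation}\label{eq:chi}
\abs{\chi_{x,z}(u)-\chi_{x,z'}(u)}\leq Ce^{-\epsilon_0(\gp{z}{z'}{x}-d(x,u))}.
\end{equation}
Increase $D_1$ so that $\gp{u}{y}{\bar u}\leq D_1$ whenever $\bar u$ is a projection of $u$ on a geodesic containing $y$. Let $w$ be given by Lemma~\ref{lem:dprime} for $D=D_1$, and let
\[
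m_0(x,z)=\sum_{g\in\Gamma}\chi_{x,z}(g)\chi_{x,z}(gw).
\]
Summing~\eqref{eq:chi} along a geodesic shows that $m_0$ is Lipschitz in each variable, and additive along geodesics up to a constant.

Put $\kappa=\min(v,\epsilon_0,1)/10$. Let $m$ be a positive multiple of $m_0$ which is $\kappa$-Lipschitz in each variable. It is nonnegative, symmetric and invariant, and
\begin{equation}\label{eq:additive}
m(x,z)=m(x,y)+m(y,z)+O(1)\qquad\text{for }y\in[x,z].
\end{equation}
From now on, constants may depend on all these choices. Define
\[
R(x,z)=\sum_{u\in\Gamma}\chi_{x,z}(u)e^{-m(x,u)},\qquad
E(x,z)=\frac{e^{-vd'(x,z)}}{R(x,z)^2R(z,x)^2}.
\]
The kernel $E$ is positive, symmetric and invariant. We write $E(z)=E(e,z)$.

\begin{lem}\label{lem:R}
The following estimates hold.
\begin{enumerate}
\item $R(x,z)\asymp\sum_{u\in[x,z]}e^{-m(x,u)}$. In particular, $R(x,z)\geq C^{-1}$ and $R(x,z)\geq C^{-1}(1+d(x,z))e^{-m(x,z)}$. For $y\in[x,z]$,
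\[
R(x,z)\asymp R(x,y)+e^{-m(x,y)}R(y,z).
\]
\item Moving one variable by a distance $t$ changes $R$ by a factor at most $Ce^{\kappa t}$.
\item If $\gp{x}{z}{p}$ and $\gp{x}{z'}{p}$ are at most $D_1+1$, then
\[
\abs{R(x,z)-R(x,z')}\leq Ce^{-m(x,p)}\bigl(R(p,z)+R(p,z')\bigr).
\]
\item $E(z)\leq Ce^{-v\abs{z}}$, and $\sum_{z\in\Sbb^n}E(z)\geq C^{-1}$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from the properties of $\chi$ and from~\eqref{eq:additive}. In (2), all but $t+C$ points of the new geodesic are within $C$ of the old one. So the new value is at most $C(t+e^{\kappa t}R)\leq Ce^{\kappa t}R$.

In (3), the points $u$ near $[p,z]\cup[p,z']$ contribute at most the right-hand side, by (1) and~\eqref{eq:additive}. A point $u$ near $[x,p]$ contributes at most $Ce^{-m(x,p)}e^{(\kappa-\epsilon_0)d(u,p)}$ to the difference, by~\eqref{eq:chi}. These terms add up to at most $Ce^{-m(x,p)}$.

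The upper bound in (4) is clear. For the lower bound, let $Y_n=e^{-vn}\sum_{z\in\Sbb^n}e^{-m(e,z)}$. Fix $j$, and cut $[e,z]$ into $j$ pieces of almost equal lengths. For all but $o(e^{vn})$ elements $z\in\Sbb^n$, Lemma~\ref{lem:generic} applies to every piece. Each piece then gives a point $x$ with $\chi_{e,z}(x)=\chi_{e,z}(xw)=1$, and nonadjacent pieces give distinct points. So $m_0(e,z)\geq j/2$. As $j$ is arbitrary, $Y_n\to0$.

By~\eqref{eq:additive}, $Y_{n+n'}\leq CY_nY_{n'}$, so $Y_n$ decays exponentially. By (1), the average of $R(e,z)$ over $\Sbb^n$ is at most $C\sum_kY_k<\infty$. The same holds for $R(z,e)=R(e,z^{-1})$. Hence both are bounded by a constant on half of the sphere, which proves (4).
\end{proof}

\subsection{Positivity of the measure}

We want to solve $\mu*(\delta_e+\epsilon E)=\epsilon E$. Writing $\mu=\epsilon SE$, this becomes
\begin{equation}\label{eq:S}
S(z)=1-\epsilon\sum_{u\in\Gamma}S(u)\tau_z(u),\qquad\text{where}\quad\tau_z(u)=\frac{E(e,u)E(u,z)}{E(e,z)}.
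\end{equation}
To find a positive solution, we compare this equation at two related points. This is the idea behind Kaluza's criterion for renewal sequences~\cite{Kal}. Here the related points must be chosen so as to skip the segments that do not contain $w$.

Factor $\tau_z=\sigma_za_z^2b_z^2$, where $\sigma_z(u)=e^{-v(d'(e,u)+d'(u,z)-d'(e,z))}$ and
\[
a_z(u)=\frac{R(e,z)}{R(e,u)R(u,z)},\qquad b_z(u)=\frac{R(z,e)}{R(z,u)R(u,e)}.
\]
Let $[e,z]$ be the lexicographically least geodesic, so that $[e,y]\subset[e,z]$ for $y\in[e,z]$. Given $z$, write $\bar u$ for a projection of $u$ on $[e,z]$, and $t=d(u,\bar u)$. We have $\sigma_z(u)\leq Ce^{-2vt}$. Lemma~\ref{lem:R}(1)--(2) gives $a_z(u)\leq Ce^{2\kappa t}a_z(\bar u)$ and $b_z(u)\leq Ce^{2\kappa t}$, as well as
\begin{equation}\label{eq:tau}
\tau_z(u)\leq Ce^{(8\kappa-2v)t}a_z(\bar u)^2,\qquad a_z(\bar u)\leq\frac{C}{R(\bar u,z)}+\frac{C}{1+\abs{\bar u}}.
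\end{equation}
In particular $\tau_z$ is summable.

A \emph{layer} is a subset of $[e,z]$ on which $\lfloor m(e,\cdot)\rfloor$ is constant. If $u$ is the $j$-th point of a layer $I$ counted from its end, then $R(u,z)\geq j/C$. Hence
\begin{equation}\label{eq:layer}
\sum_{u\in I}R(u,z)^{-3/2}\leq C,\qquad\sum_{u\in I}a_z(u)^2\leq C.
\end{equation}

Let $[e,z_*]$ be the longest initial segment of $[e,z]$ on which $m(e,\cdot)\leq m(e,z)-1$, with $z_*=e$ if there is none. Choose $p=p(z)\in[e,z_*]$ minimizing $u\mapsto e^{-m(e,u)/2}R(u,z)$. Either $p=e$, or $m(e,p)\leq m(e,z)-1$. Minimality and~\eqref{eq:additive} give
\begin{equation}\label{eq:before}
R(p,z)\leq Ce^{m(u,p)/2}R(u,z)\qquad\text{for }u\in[e,p].
\end{equation}
For $u\in[p,z_*]$, they give $R(u,z)^{-1/2}\leq Ce^{-m(p,u)/4}$. The points after $z_*$ are covered by boundedly many layers. With~\eqref{eq:tau} and~\eqref{eq:layer}, we deduce that
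\begin{equation}\label{eq:after}
\sum_{u\in[p,z]}a_z(u)^2\leq C.
\end{equation}

Let $V(z)=[p(z),z]\cup B(z,1)$. Let $\cK$ be the set of functions $S:\Gamma\to[0,1]$ such that $S(y)\leq e^{\kappa}S(z)$ for all $z$ and all $y\in V(z)$.

\begin{lem}\label{lem:key}
There is $C_*$ such that, for all $S\in\cK$, $z\in\Gamma$ and $y\in V(z)$,
\[
\sum_{u}S(u)\bigl(\tau_z(u)-\tau_y(u)\bigr)\leq C_*S(z).
\]
\end{lem}

\begin{proof}
There are at most $Ce^{vt}$ points $u$ with given $\bar u$ and $t$, and they satisfy $S(u)\leq e^{\kappa t}S(\bar u)$. If $\bar u\in[p,z]$, then $S(\bar u)\leq e^\kappa S(z)$. As $9\kappa<v$, these terms contribute at most $CS(z)$, by~\eqref{eq:tau} and~\eqref{eq:after}.

Assume now that $\bar u$ is strictly before $p$. Each application of the map $p(\cdot)$ either reaches $e$ or decreases $m(e,\cdot)$ by at least $1$. So at most $m(\bar u,p)+C$ applications, starting from $z$, are needed to reach or pass $\bar u$. This gives
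\begin{equation}\label{eq:Sgrowth}
S(u)\leq Ce^{\kappa t+\kappa m(\bar u,p)}S(z).
\end{equation}
Put $\theta=e^{-m(\bar u,p)/2}$. We claim that
\begin{equation}\label{eq:claim}
\tau_z(u)-\tau_y(u)\leq C\theta e^{(8\kappa-2v)t}a_z(\bar u)^2 .
\end{equation}
The lemma follows from this: multiply~\eqref{eq:Sgrowth} by~\eqref{eq:claim}, sum over $t$, and then sum layer by layer using~\eqref{eq:layer} and $\kappa<1/2$.

If $m(\bar u,p)=0$, the claim is contained in~\eqref{eq:tau}. Otherwise, $[\bar u,p]$ passes within $D_1$ of two points $g$ and $gw$. Lemma~\ref{lem:dprime}, applied to the pairs $\{e,u\}$ and $\{y,z\}$, shows that $\sigma_y(u)=\sigma_z(u)$. We compare the two other factors.

We have $R(p,y)\leq CR(p,z)$. By Lemma~\ref{lem:R}(2)--(3) and~\eqref{eq:before},
\[
\abs*{\frac{R(u,y)}{R(u,z)}-1}\leq Ce^{-m(u,p)}\frac{R(p,z)}{R(u,z)}\leq C\theta e^{2\kappa t},
\qquad
\abs*{\frac{R(e,y)}{R(e,z)}-1}\leq Ce^{-m(e,p)/2}\leq C\theta .
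\]
So $a_y(u)\geq(1-C\theta e^{2\kappa t})a_z(u)$, and $a_z(u)^2-a_y(u)^2\leq C\theta e^{2\kappa t}a_z(u)^2$.

For $x\in\{y,z\}$, apply Lemma~\ref{lem:R}(3) at the point $\bar u$. Since $m(x,\bar u)\geq m(p,\bar u)-C$,
\[
\abs*{b_x(u)-\frac1{R(u,e)}}=\frac{\abs{R(x,e)-R(x,u)}}{R(x,u)R(u,e)}
\leq C\theta\,\frac{R(\bar u,e)+R(\bar u,u)}{R(u,e)}\leq C\theta e^{\kappa t}.
\]
So $b_y(u)$ and $b_z(u)$ are at most $Ce^{\kappa t}$, and they differ by at most $C\theta e^{\kappa t}$. At the point $u$, we obtain
\[
a_z^2b_z^2-a_y^2b_y^2=a_z^2(b_z^2-b_y^2)+(a_z^2-a_y^2)b_y^2\leq C\theta e^{4\kappa t}a_z(u)^2\leq C\theta e^{8\kappa t}a_z(\bar u)^2 .
\]
Multiplying by $\sigma_z(u)$ gives~\eqref{eq:claim}.
\end{proof}

\begin{lem}\label{lem:fixed}
For small $\epsilon>0$, equation~\eqref{eq:S} has a solution $S:\Gamma\to(0,1]$.
\end{lem}

\begin{proof}
Choose $\epsilon$ with $1+\epsilon C_*<e^\kappa$ and $\epsilon\sum_u\tau_e(u)<1$. For $S\in\cK$, let $S'\leq1$ denote the right-hand side of~\eqref{eq:S}. Let $n(z,y)$ be the least length of a chain $z=z_0,\dots,z_n=y$ with $z_{j+1}\in V(z_j)$. Put
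\[
\Phi S(z)=\sup_ye^{-\kappa n(z,y)}\max(S'(y),0).
\]
Then $\Phi$ maps $\cK$ to itself. It is continuous for pointwise convergence, because each $\tau_y$ is summable and each $V(z)$ is finite. As $\cK$ is convex and compact, the Schauder--Tychonoff theorem gives a fixed point $S$. It satisfies $S(e)\geq S'(e)>0$, so it is positive everywhere.

For each $z$, the supremum is therefore attained at some $y$. Suppose that $y\neq z$. Let $z'$ precede $y$ on a shortest chain from $z$. Then
\[
e^\kappa S(z')\leq e^{\kappa n(z,y)}S(z)=S'(y).
\]
On the other hand, Lemma~\ref{lem:key} gives $S'(y)\leq S'(z')+\epsilon C_*S(z')\leq(1+\epsilon C_*)S(z')$. This contradicts the choice of $\epsilon$. So $y=z$, that is, $S=S'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Let $\mu=\epsilon SE>0$ and $\cG=\delta_e+\epsilon E$. Equation~\eqref{eq:S} reads $\cG=\delta_e+\mu*\cG$. Iterating it gives $G_\mu(g)\leq\cG(g)\leq Ce^{-v\abs{g}}$.

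As $\cG$ is symmetric, we also have $\cG=\delta_e+\cG*\check\mu$. Computing $\mu*\cG*\check\mu$ in two ways gives $\cG-\delta_e-\check\mu=\cG-\delta_e-\mu$. So $\mu$ is symmetric.

For $0<s\leq v/4$, let $Z(s)=\sum\cG(z)e^{-s\abs{z}}$ and $M(s)=\sum\mu(g)e^{-s\abs{g}}$. By Lemma~\ref{lem:R}(4), $Z(s)\asymp1/s$. We have $\abs{gz}=\abs{g}+\abs{z}-2\gp{g^{-1}}{z}{e}$, and at most $Ce^{v(n-k)}$ points $z\in\Sbb^n$ satisfy $\gp{g^{-1}}{z}{e}\geq k$. Hence, uniformly in $g$,
\[
0\leq\sum_z\cG(z)e^{-s\abs{z}}\bigl(e^{2s\gp{g^{-1}}{z}{e}}-1\bigr)\leq Cs\sum_ne^{-sn}\leq C .
\]
Summing the equation $\cG=\delta_e+\mu*\cG$ against $e^{-s\abs{\cdot}}$, we get
\[
1+M(s)Z(s)\leq Z(s)\leq1+M(s)(Z(s)+C).
\]
Thus $0\leq1-M(s)\leq Cs$. Letting $s\to0$ shows that $\mu$ has mass $1$ and a finite first moment.
\end{proof}

\subsection{Spreading the long jumps}

To improve the pointwise decay, we merge each jump of length about $n$ with a random number of neighboring steps on each side. Each side offers about $n$ choices, which accounts for the factor $n^{-2}$. The merged blocks again form a random walk, as in the usual decomposition of a path at its renewal points.

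\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\mu_0$ be given by Proposition~\ref{prop:base}. Put $L=1+L(\mu_0)$, $p_k=2^k$ and $n_k=16Lp_k$. We construct symmetric probability measures $\mu_k$ with $L(\mu_k)\leq2L$ and $G_{\mu_k}\leq G_{\mu_0}$. Convolution is written as a product.

Given $\mu_k$, let $\alpha=\alpha_k$ be its restriction to $\{\abs{g}\leq n_k\}$. Let $\beta=\beta_k$ be the remainder, and $b_k$ its mass. By Markov's inequality, $p_kb_k\leq1/8$. Consider the polynomials
\[
P(t)=\frac{1}{p_k}\sum_{j=0}^{p_k-1}t^j,\qquad J(t)=\frac{1-P(t)^2}{1-t}.
\]
They have nonnegative coefficients, and $J(1)=p_k-1$. Put $W=P(\alpha)$ and $X=J(\alpha)$, and define the symmetric measures
\[
\beta_k'=\sum_{j\geq0}W\beta(X\beta)^jW,\qquad\mu_{k+1}=\alpha+\beta'_k .
\]

\emph{The Green function.} Let $T=\sum_{j\geq0}\beta(G_\alpha\beta)^j$, so that $G_{\mu_k}=G_\alpha+G_\alpha TG_\alpha$. By the definition of $J$, we have $G_\alpha=X+WG_\alpha W$. Hence $\sum_{j\geq0}\beta_k'(G_\alpha\beta_k')^j=WTW$. Since $G_\alpha W=WG_\alpha\leq G_\alpha$,
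\[
G_{\mu_{k+1}}=G_\alpha+G_\alpha WTWG_\alpha\leq G_{\mu_k}.
\]
Since $W\leq G_\alpha/p_k$, we also get
\begin{equation}\label{eq:spread}
\beta_k'\leq WTW\leq p_k^{-2}G_{\mu_0}.
\end{equation}

\emph{Mass and moment.} Expanding the convolutions, we see $\beta_k'$ as the image of a measure on words $(g_1,\dots,g_j)$ under the product map. Call $\sum\abs{g_i}$ the size of a word. It is larger than $n_k$, and it bounds the length of the product. Let $a(s),b(s)$ be the Laplace transforms of the length under $\alpha,\beta$. Let $\tilde b(s)$ be the Laplace transform of the size. Then $\tilde b=P(a)^2b/(1-J(a)b)$, so
\[
1-a-\tilde b=\frac{1-a-b}{1-J(a)b}.
\]
At $s=0$, this shows that $\mu_{k+1}$ has mass $1$. Differentiating at $s=0$, we find that the integral $L'$ of the size satisfies
\begin{equation}\label{eq:moment}
L(\mu_{k+1})\leq L(\alpha)+L'\leq\frac{L(\mu_k)}{1-p_kb_k}.
\end{equation}
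In particular $L'\leq L(\beta_k)+4Lp_kb_k=L(\beta_k)+n_kb_k/4$.

The measure $\beta_{k+1}$ is obtained from $\beta_k'$ by discarding words of total mass $b_k-b_{k+1}$. So $L(\beta_{k+1})\leq L'-n_k(b_k-b_{k+1})$. The nonnegative numbers $\Delta_k=L(\beta_k)-n_kb_k/2$ therefore satisfy
\[
\Delta_{k+1}\leq\Delta_k-n_kb_k/4 .
\]
Summing, we get $\sum_{j\leq k}n_jb_j\leq4L$, that is, $\sum_{j\leq k}p_jb_j\leq1/4$. By~\eqref{eq:moment}, $L(\mu_{k+1})\leq4L/3$. This completes the induction.

\emph{The limit.} We have $\alpha_{k+1}=\alpha_k+\beta_k'1_{\{\abs{g}\leq n_{k+1}\}}$ and $b_k\to0$. So $\alpha_k$ increases to a symmetric probability measure $\mu$, with $L(\mu)\leq2L$ and $G_\mu\leq G_{\mu_0}$. It is extremal by Lemma~\ref{lem:criterion}. It is admissible because $\alpha_0$ charges all the generators. Finally, for $\abs{g}>n_0$, \eqref{eq:spread} gives
\[
\mu(g)\leq G_{\mu_0}(g)\sum_{k\,:\,n_{k+1}\geq\abs{g}}p_k^{-2}\leq C\abs{g}^{-2}e^{-v\abs{g}}.\qedhere
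\]
\end{proof}

\begin{rmk}\label{rmk:lacunary}
Corollary~\ref{cor:threshold} does not extend to an integral test valid for all majorants. Assume that $\Gamma$ is not virtually free. The symmetric measures $\alpha$ on $B_n$ with mass at most $1$ and $G_\alpha(g)\leq ne^{-v\abs{g}}$ for all $g$ form a compact set. It contains no probability measure, by Lemma~\ref{lem:criterion} and Theorem~\ref{thm:GMM}(1). So their masses are at most $1-\eta_n$, for some $\eta_n>0$.

Choose integers $r_{k+1}\geq\max(2r_k,k/\eta_{r_k})$. Let $f(r_k)=e^{-vr_k}/r_k$, and let $f$ vanish elsewhere. The series in~\eqref{eq:f} diverges. Suppose that a symmetric extremal measure satisfies $\mu(g)\leq Cf(\abs{g})$ outside a finite set. By Proposition~\ref{prop:green}, its restriction to $B_{r_k}$ belongs to the above compact set for large $k$. Then $\eta_{r_k}\leq\mu(\Gamma\setminus B_{r_k})\leq C/r_{k+1}\leq C\eta_{r_k}/k$, which is impossible for large $k$.
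\end{rmk}

\end{document}
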